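\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\T{\mathbf{T}}
\newcommand\U{\mathbf{U}}
\newcommand\R{\mathbb{R}}
\newcommand\X{\mathcal{X}}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\partial}
\newcommand\dd{\mathrm{d}}
\newcommand\id{\mathbf{1}}
\newcommand\op[1]{\operatorname{#1}}

\title{Counting Carrollian Differential Invariants at a Single Jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kruglikov, Schneider and Steneker determined how many differential invariants a
Carrollian spacetime has in each order and dimension. We obtain their Hilbert and
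Poincar\'e functions from one Lie derivative of one explicit metric.
We also prove by hand their description of the generators, which in dimension 3
relied on computer algebra, and shorten the computation of the Spencer cohomology.
Finally, we prove their symmetry bound in dimensions above 3 and show that
dimension 3 requires an extra hypothesis.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $d+1\geq3$. A \textit{Carrollian structure} on $M$
consists of a positive semidefinite symmetric form $g$ of rank $d$ and a nowhere
zero vector field $K$ with $g(K,\cdot)=0$. A null hypersurface of a Lorentzian
manifold inherits such a structure once a null generator is chosen.

The intrinsic invariants of three-dimensional null hypersurfaces were studied by
Nurowski and Robinson \cite{NR} and by Dautcourt \cite{Da}, the rigidity of degenerate
metrics by Bekkara and Zeghib \cite{BZ}, and the intrinsic torsion of Carrollian
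structures by Figueroa-O'Farrill \cite{F}. Recently Kruglikov, Schneider and
Steneker \cite{KSS} described the differential invariants of generic Carrollian
structures in all orders. We take their count to be the main theorem of that paper.
It says that the number $s_{d,k}$ of independent invariants of order at most $k$ is
\begin{equation}\label{count}
s_{d,0}=0,\qquad s_{d,1}=d,\qquad s_{d,k}=r_{d,k}+2\delta_{d,2}\quad(k\geq2),
\end{equation}
where $\delta_{d,2}$ is the Kronecker symbol and
\[
r_{d,k}=\binom{d+1}{2}\binom{d+k+1}{d+1}-d\binom{d+k+1}{d}-\binom{d+k}{d}+d+1 .
\]

As in other problems of this kind \cite{Du,K}, the work lies in finding the dimension
of the stabilizer of a generic jet. In \cite{KSS} a generic jet is normalized order by
order, the first two prolongations of the action are written out, and the residual
stabilizer is carried from each order to the next. This also requires certain actions
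to be free in every order, which is stated there without a detailed proof.
(For $d\geq3$, freeness on the top spatial derivatives can be deduced from the
generalized braid lemma of \cite{BZ}.)

We replace this procedure by a computation for the single structure
\[
K=\p_t,\qquad g=\sum_{i=1}^d\bigl(e^t+\tfrac i2\,t^2\bigr)(\dd x^i)^2 .
\]
It is deliberately not generic: $L_Kg=g$ at $t=0$, a case which the normalization in
\cite{KSS} excludes. The stabilizer equation then has just three terms, the first of
which is the flat conformal Killing operator. The stabilizer is nevertheless as small
as possible, and the count needs nothing more. All orders $k\geq2$ are treated at once,
without prolongation formulas or induction. The proof is given in
Sections \ref{S31} and \ref{S32}, and it does not depend on the other sections.

The rest of the paper treats the other results announced in the abstract of \cite{KSS}.
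Section \ref{S2} sets up the eigenframe of the screen bundle, in which flatness of the
canonical connection is immediate. Section \ref{S33} deals with generators, and replaces
the Maple computations of \cite{KSS} by a few exterior derivatives. In Section \ref{S4}
we find the Spencer cohomology from a direct sum decomposition, and we correct the
symmetry bound.

\section{The eigenframe of the screen bundle}\label{S2}

We follow the notation of \cite{KSS}. The forms $g$ and $q_l=L_K^lg$ descend to the
screen bundle $\U=TM/\langle K\rangle$. Define $Q_l\in\op{End}(\U)$ by
$q_l=g(Q_l\cdot,\cdot)$ and put $I_l^k=\op{tr}\bigl((Q_l)^k\bigr)$.

Suppose that $Q_1$ has simple spectrum. Locally $g=\sum(\omega^i)^2$ and
$q_1=\sum\lambda_i(\omega^i)^2$ for a coframe $\omega=(\omega^1,\dots,\omega^d)^T$ of $\U$,
unique up to signs and order. We write endomorphisms of $\U$ as matrices in this coframe.
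The forms $L_K\omega^i$ annihilate $K$, so $L_K\omega=B\omega$ for a matrix $B$.
Differentiating $g$ and $q_1$ along $K$ gives
\begin{equation}\label{BQ}
B=\tfrac12Q_1+W,\quad W^T=-W,\qquad Q_2=K(Q_1)+(Q_1)^2+[Q_1,W].
\end{equation}

\begin{remark}\label{free}
In coordinates $(x,t)$ with $K=\p_t$, we may freely prescribe the distinct functions
$\lambda_i(x,t)$, the skew matrix $W(x,t)$ and the coframe $\omega|_{t=0}$.
Indeed, solve the linear ODE $\p_t\omega=B\omega$ and set $g=\sum(\omega^i)^2$.
\end{remark}

\begin{proposition}[{\cite[Proposition 2.2, Theorem 2.4]{KSS}}]
If $Q_1$ has simple spectrum, then exactly one metric connection on $\U$ satisfies
$\nabla Q_1=\sum_{i=0}^{d-1}\alpha_i\otimes(Q_1)^i$ for some 1-forms $\alpha_i$.
These forms are unique, and the connection is flat.
\end{proposition}

\begin{proof}
In the eigenframe a metric connection is a skew matrix $\psi$ of 1-forms, and the
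off-diagonal entries of $\nabla Q_1$ are $(\lambda_j-\lambda_i)\psi_{ij}$.
The powers $(Q_1)^i$, $0\leq i<d$, form a basis of the diagonal matrices.
Hence the condition is equivalent to $\psi=0$, and it determines the $\alpha_i$.
These flat local connections agree on overlaps by uniqueness.
\end{proof}

\section{Scalar invariants}\label{S3}

\subsection{Jets and stabilizers}\label{S31}

Consider the $k$-jets of Carrollian structures at $0\in\R^{d+1}$. They are acted on by
the group of $(k+1)$-jets of diffeomorphisms fixing $0$, and a
\textit{differential invariant} of order at most $k$ is an invariant of this action.
The number $s_{d,k}$ of independent invariants is the least codimension of an orbit.
For local smooth invariants this is the Frobenius theorem. For rational invariants it is
Rosenlicht's theorem \cite{R}: if an algebraic group acts on an irreducible variety, the
transcendence degree of the field of invariants is the least codimension of an orbit.
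It applies here because the equation $g(K,\cdot)=0$ defines a vector bundle over the
jets of nonvanishing fields $K$, and our jets form an open subset of it.

As in \cite{KSS}, we first straighten $K$. The group is transitive on $k$-jets of
nonvanishing vector fields. Codimensions of orbits are therefore unchanged if we fix
$K=\p_t$, in coordinates $(x^1,\dots,x^d,t)$, and pass to the subgroup preserving it.
Then $g$ is given by a positive definite $d\times d$ matrix $G(x,t)$. The Lie algebra of
the subgroup consists of the jets of fields $X=a^i(x)\p_i+b(x)\p_t$ vanishing at $0$,
where $\p_i=\p_{x^i}$, and it acts by
\begin{equation}\label{Lie}
L_XG=a^i\p_iG+GA+A^TG+b\,\p_tG,\qquad A=(\p_ja^i).
\end{equation}

Let $\X_m$ be the space of such fields with $a$ and $b$ homogeneous polynomials of
degrees $m+1$ and $m$; in particular $b=0$ for $m=0$. For $m>k$ these fields do not
contribute to the $k$-jet of \eqref{Lie}. So the tangent space to the orbit of the
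$k$-jet of $G$ is the image of the linear map
\[
\ell_G\colon\X_0\oplus\dots\oplus\X_k\longrightarrow
\{k\text{-jets of symmetric matrices in }(x,t)\},\qquad X\mapsto j_0^k(L_XG).
\]
The target has dimension $\binom{d+1}2\binom{d+k+1}{d+1}$ and the source has dimension
$d\binom{d+k+1}{d}+\binom{d+k}{d}-(d+1)$. Thus
\begin{equation}\label{min}
s_{d,k}=r_{d,k}+\min_G\dim\ker\ell_G .
\end{equation}

\subsection{The Hilbert and Poincar\'e functions}\label{S32}

We need two classical facts on Killing and conformal Killing fields of Euclidean space.
The second is a form of Liouville's theorem.

\begin{lemma}\label{KL}
Consider the equation $A+A^T+b\,\id=0$ on $\X_m$.
\begin{itemize}
\item[\rm(i)] If $m\geq1$, a solution with $b=0$ is zero.
\item[\rm(ii)] If $m\geq2$, the space of solutions has dimension at most $2\delta_{d,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The tensor $\p_l\p_ja^i$ is skew in $i,j$ and symmetric in $j,l$, so it vanishes.
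Since $a$ is homogeneous of degree at least 2, we get $a=0$.

(ii) By (i), a solution is determined by $b$. For $i\neq j$ we have
$b=-2\p_ia^i=-2\p_ja^j$ (no summation), so
\[
\p_i^2b+\p_j^2b=-2\,\p_i\p_j(\p_ia^j+\p_ja^i)=0 .
\]
If $d=2$, then $b$ is harmonic, hence a combination of the real and imaginary parts of
$(x^1+\sqrt{-1}\,x^2)^m$. If $d\geq3$, three distinct indices give $\p_1^2b=0$.
This holds in every orthonormal coordinate system, so the Hessian of $b$ vanishes and $b=0$.
\end{proof}

The \textit{Hilbert function} is $h_{d,k}=s_{d,k}-s_{d,k-1}$, with $h_{d,0}=s_{d,0}$.

\begin{theorem}[{\cite[Proposition 3.10]{KSS}}]\label{main}
The formulas \eqref{count} hold for every $d\geq2$. Equivalently,
$h_{d,0}=0$, $h_{d,1}=d$, $h_{d,2}=r_{d,2}-d+2\delta_{d,2}$, and for $k\geq3$
\begin{equation}\label{hilb}
h_{d,k}=\binom{d+1}{2}\binom{d+k}{d}-d\binom{d+k}{d-1}-\binom{d+k-1}{d-1}.
\end{equation}
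\end{theorem}

\begin{proof}
In suitably rotated normal coordinates of the metric $G(x,0)$, the 1-jet of $G$ is
$\id+t\op{diag}(\lambda_1,\dots,\lambda_d)$. The $\lambda_i$ are the eigenvalues of
$L_Kg$ relative to $g$, so their symmetric functions are invariants.
Hence $s_{d,0}=0$ and $s_{d,1}=d$.

Let $k\geq2$, and take $G=e^t\id+\frac12t^2D$ with $D=\op{diag}(1,2,\dots,d)$.
Then \eqref{Lie} reads
\begin{equation}\label{key}
L_XG=e^t\,(A+A^T+b\,\id)+t\,bD+\tfrac12t^2\,(DA+A^TD).
\end{equation}
For $X\in\X_m$ this is homogeneous of degree $m$ in $x$. So $\ker\ell_G$ is the sum of
its intersections with the spaces $\X_m$, and $X\in\X_m$ lies in the kernel exactly when
the coefficients of $t^0,\dots,t^{k-m}$ in \eqref{key} vanish. The coefficient of $t^0$
gives $A+A^T+b\,\id=0$, which removes the whole first term. There are three cases.
\begin{itemize}
\item $m=0$. Here $b=0$ and $A$ is constant and skew. The coefficient of $t^2$ gives
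$DA=AD$, so $A$ is also diagonal, and $X=0$.
\item $0<m<k$. The coefficient of $t$ gives $b=0$, so $X=0$ by Lemma \ref{KL}(i).
\item $m=k$. By Lemma \ref{KL}(ii) there are at most $2\delta_{d,2}$ independent solutions.
\end{itemize}
Thus the minimum in \eqref{min} is at most $2\delta_{d,2}$, which settles $d\geq3$.

For $d=2$ and \textit{any} $G$, the map $\ell_G$ sends $\X_k$, of dimension $3k+5$, to
symmetric matrices that are independent of $t$ and homogeneous of degree $k$ in $x$.
These form a space of dimension $3k+3$. So the minimum is exactly 2.
This proves \eqref{count}, and \eqref{hilb} follows by Pascal's rule.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.12]{KSS}}]
The Poincar\'e function $P_d(z)=\sum_{k\geq0}h_{d,k}z^k$ equals
\[
\frac{\binom{d+1}2}{(1-z)^{d+1}}-\frac{d+z}{z(1-z)^d}+\frac dz
+\binom d2+1-\frac{d(d-3)}2\,z+(2\delta_{d,2}-d)\,z^2 .
\]
In particular, $P_2(z)=z(2+z+z^2-z^3)/(1-z)^3$.
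\end{corollary}

\begin{proof}
By the binomial series, the first three terms form the generating function of the right
side of \eqref{hilb}, taken over all $k\geq0$. For $k=0,1,2$ that side equals
$-\binom d2-1$, $\binom d2$ and $r_{d,2}$. The other terms change these values to $h_{d,k}$.
\end{proof}

\subsection{Generators}\label{S33}

In this subsection all objects are algebraic functions of the jets of $(g,K)$, with
branches fixed, and all derivatives are total derivatives. Since the jet spaces are
irreducible, a rational expression is generically nonzero as soon as it is nonzero in
one example.

We begin with the generators given in the introduction of \cite{KSS}. They come from the
classical device of using invariants as coordinates.

\begin{proposition}\label{chart}
The invariants $I_1^1,\dots,I_1^d,I_2^1$ are generically local coordinates on $M$.
If $y^0,\dots,y^d$ are any rational invariants with this property, then every rational
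invariant is a rational function of the components of $g$ and $K$ in the chart $y$
and of their iterated derivatives along the $\p_{y^a}$.
\end{proposition}

\begin{proof}
By \eqref{BQ}, $I_2^1=K(I_1^1)+I_1^2$. So we need one example in which
$\lambda_1,\dots,\lambda_d,K(I_1^1)$ are coordinates. Take $\lambda_i=i+x^i+t^2$ near $0$
in Remark \ref{free}. For the second claim, a rational invariant is given by the same
formula in every chart, and we evaluate it in the chart $y$.
\end{proof}

Now let $d=2$. Put $\tau=\dd I_1^1/K(I_1^1)$, let $V_1,V_2,K$ be the frame dual to
$\omega^1,\omega^2,\tau$, and set
\[
w=W_{12},\qquad p_i=V_i(I_1^2),\qquad c_i=\dd\omega^i(V_1,V_2),\qquad
\gamma=c_1\omega^2-c_2\omega^1 .
\]
Evaluating both sides on pairs of frame vectors, we find
\begin{equation}\label{str}
\dd\omega=\tau\wedge B\omega-\gamma\wedge\omega .
\end{equation}
The expressions $w^2$, $p_1^2p_2^2$, $c_1^2+c_2^2$, $c_1^2c_2^2$ and $\gamma$ do not depend
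on the signs and order of the $\omega^i$, so they are rational.

\begin{proposition}[{cf.\ \cite[Proposition 3.4]{KSS}}]\label{nine}
The nine functions $\lambda_i,K(\lambda_i),p_i,c_i,w$ form a maximal independent set of
invariants of order at most 2. Generically $wp_1p_2\neq0$ and $\dd\gamma\neq0$.
\end{proposition}

\begin{proof}
In Remark \ref{free} let $\lambda_1+\lambda_2$ be a function of $t$ with nonzero
derivative, so that $\tau=\dd t$. Then $p_i=2(\lambda_1-\lambda_2)V_i(\lambda_1)$, and at
$t=0$ the $c_i$ are the structure functions of the arbitrary initial coframe.
So the nine values at the origin are subject only to $\lambda_1\neq\lambda_2$ and
$K(\lambda_1+\lambda_2)\neq0$. Maximality follows from $s_{2,2}=9$.
For the initial coframe $(e^{x^1x^2}\dd x^1,\dd x^2)$, the form $\gamma$ restricts on $t=0$
to $-x^1\dd x^2$, which is not closed.
\end{proof}

Identify $\U$ with $\ker\tau$. Since $(\lambda_1-\lambda_2)p_1p_2\neq0$, there is a unique
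$\xi\in\ker\tau$ such that $\xi$ and $\eta=Q_1\xi$ satisfy $\xi(I_1^2)=0$ and
$\eta(I_1^2)=1$. The fields $\xi,\eta,K$ are the rational frame of \cite{KSS}.

\begin{theorem}[{\cite[Proposition 3.7]{KSS}}]\label{six}
Let $d=2$, and let $F$ be the field generated by
\[
I_1^1,\quad I_1^2,\quad I_2^1,\quad I_2^2,\quad c_1^2+c_2^2,\quad c_1^2c_2^2
\]
and their iterated derivatives along $\xi,\eta,K$. Every rational differential invariant,
of any order, is algebraic over $F$. Thus $F$ contains a transcendence basis of the field
of invariants.
\end{theorem}

We recover $g$ from the structure equations, in the spirit of Olver's commutator trick
(see \cite{HO}).

\begin{proof}
Call a tensor \textit{known} if its components in the chart $y=(I_1^1,I_1^2,I_2^1)$ are
algebraic over $F$. The components of $\xi,\eta,K$ lie in $F$, so the derivations
$\p_{y^a}$ preserve $F$. Differentiating a minimal polynomial shows that they take known
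functions to known functions. By Proposition \ref{chart} it suffices to prove that $g$ is known.

Clearly $\lambda_i$, $c_i$ and $\tau$ are known. So are $w$ and $B$, because \eqref{BQ} gives
\[
I_2^2=\sum\nolimits_i\bigl(K(\lambda_i)+\lambda_i^2\bigr)^2+2(\lambda_1-\lambda_2)^2w^2 .
\]
The fields $\eta-\lambda_2\xi$ and $\eta-\lambda_1\xi$ are multiples of $V_1$ and $V_2$
on which $\dd I_1^2$ equals 1, so they are $V_1/p_1$ and $V_2/p_2$. Hence the dual coframe
$p_1\omega^1,p_2\omega^2,\tau$ is known. By \eqref{str},
$\dd(p_1\omega^1)(K,V_2/p_2)=wp_1/p_2$, so the ratio $p_1/p_2$ is known.

Put $p=p_1$. We now know $\theta=p\,\omega$ and $\beta=p\,\gamma$.
With $\alpha=\dd p/p-\gamma$, equation \eqref{str} becomes
\[
\dd\theta-\tau\wedge B\theta=\alpha\wedge\theta .
\]
These linear equations determine $\alpha$, since $\theta^1,\theta^2$ are independent.
So $\alpha$ and $\dd\gamma=-\dd\alpha$ are known. Finally,
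\[
\dd\beta-\alpha\wedge\beta=p\,\dd\gamma ,
\]
and $\dd\gamma\neq0$. Therefore $p$ is known, and so is
$g=p^{-2}\bigl((\theta^1)^2+(\theta^2)^2\bigr)$.
\end{proof}

\section{Spencer cohomology and symmetry}\label{S4}

\subsection{The Spencer complex}

Here $\T=\U\oplus\R\p_t$ is the model tangent space, with $\U=\R^d$ Euclidean, and we
write $\Lambda^j=\Lambda^j\U^*$. The structure algebra $\g\subset\mathfrak{gl}(\T)$ is
spanned by the linear fields $x^i\p_j-x^j\p_i$ and $x^i\p_t$. Let $\g_i$ be the space of
homogeneous polynomial vector fields of degree $i$ whose Jacobian takes values in $\g$.
The Spencer complex is $\bigoplus\g_i\otimes\Lambda^j\T^*$ with the componentwise exterior
derivative, and $H^{i,j}$ is its cohomology at $\g_i\otimes\Lambda^j\T^*$.

For $2\leq j\leq d$ let $R_j\subset\Lambda^2\otimes\Lambda^j$ be the irreducible
$GL(\U)$-module whose Young diagram has two columns, of lengths $j$ and 2. In the notation
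of \cite{KSS} it is $\Gamma(\pi_2+\pi_j)$, with $\pi_d=0$. For other $j$ put $R_j=0$.

\begin{theorem}[{\cite[Theorem 4.1]{KSS}; for $H^{0,2}$ see \cite{F}}]
The only nonzero Spencer cohomology groups are
\[
H^{0,0}=\T,\quad H^{0,1}=\T\oplus S^2\U^*,\quad H^{0,2}=S^2\U^*,\quad
H^{1,j}=R_j\oplus R_{j-1}\quad(2\leq j\leq d+1).
\]
\end{theorem}

The ingredients below, the Poincar\'e lemma and Pieri's rule, are those of \cite{KSS}.
One direct sum takes the place of their successive quotients and separate low-degree cases.

\begin{proof}
The fields in $\bigoplus\g_i$ are the $a^i(x)\p_i+b(x)\p_t$ with $A$ skew. By
Lemma \ref{KL}(i) they form the space $\R[x]\p_t\oplus\U\oplus\mathfrak{so}(\U)$.
Nothing depends on $t$, so the Spencer complex is a direct sum $C\oplus(C\wedge\dd t)$,
where $C$ is the subcomplex of forms without $\dd t$. In turn, $C$ is the direct sum of the
polynomial de Rham complex of $\R^d$ (with cohomology $\R\p_t$), the space $\U$ in
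bidegree $(0,0)$, and the two-term complexes
\[
\delta_j\colon\Lambda^2\otimes\Lambda^j\to\Lambda^1\otimes\Lambda^{j+1},\qquad
(u\wedge v)\otimes\phi\mapsto v\otimes(u\wedge\phi)-u\otimes(v\wedge\phi),\qquad j\geq0 .
\]
The map $\delta_0$ is injective with cokernel $S^2\U^*$. The map $\delta_1$ is injective by
the index argument of Lemma \ref{KL}(i), hence bijective. Wedging on the right shows that
$\delta_j$ is onto for all $j\geq1$. For these $j$, Pieri's rule gives
$\Lambda^2\otimes\Lambda^j\simeq(\Lambda^1\otimes\Lambda^{j+1})\oplus R_j$, so
$\ker\delta_j\simeq R_j$ by $GL(\U)$-equivariance.
Thus $C$ has cohomology $\T$, $S^2\U^*$ and $R_j$ in bidegrees $(0,0)$, $(0,1)$ and $(1,j)$.
The summand $C\wedge\dd t$ repeats it with the second degree raised by one.
\end{proof}

\subsection{The symmetry bound}

Theorem 4.8 of \cite{KSS} asserts that the symmetry algebra $\mathfrak{s}$ has dimension
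at most $d+1$ when the eigenvalues of $Q_1$ are distinct and nonzero. For $d=2$ this
hypothesis is not sufficient.

\begin{example}
Let $K=\p_t$ and $g=(\dd x+t\,\dd y)^2+\dd y^2$. Then $q_1=2(\dd x+t\,\dd y)\,\dd y$, so
$Q_1$ has eigenvalues $\pm1$. For every function $f$, the field $f(y)\p_x-f'(y)\p_t$
preserves $K$, $\dd y$ and $\dd x+t\,\dd y$. Hence $\dim\mathfrak{s}=\infty$.
\end{example}

In this example $B$ has rank one. Rank one matrices are the classical source of infinite
type, as is noted in a closely related setting in \cite{BZ}. We claim no priority for the
metric itself; see \cite{NR,Da} on symmetric null hypersurfaces.

\begin{proposition}
Let $M$ be connected. Suppose that at every point $Q_1$ has simple spectrum and
$\op{rank}B\geq2$. Then $\dim\mathfrak{s}\leq d+1$. The rank condition holds
whenever $d\geq3$ and all $\lambda_i\neq0$.
\end{proposition}

\begin{proof}
For any covector $\tau$ with $\tau(K)=1$, the forms $\dd\omega^i-\tau\wedge(B\omega)^i$ lie
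in $\Lambda^2\U^*$. Adding $\beta\in\U^*$ to $\tau$ changes them by
$-\beta\wedge(B\omega)^i$, and this change is injective in $\beta$ because
$\op{rank}B\geq2$. So a unique $\tau$ minimizes the sum of their squared norms, and it
depends smoothly on the point. Every infinitesimal symmetry preserves the resulting local
coframe $(\omega,\tau)$. Its components in this coframe then satisfy a linear ODE along
each curve, so it is determined by its value at one point.
The last claim follows from $Q_1=B+B^T$.
\end{proof}

\section{Outlook}

The count required only one jet with minimal stabilizer, and that jet lay outside the
domain of the eigenframe. It is natural to look for similar test structures for null
hypersurfaces and for the Galilean and brane geometries of \cite[Appendix A]{KSS}, which we
have not treated. We also leave open whether the field $F$ of Theorem \ref{six} is the
whole field of rational invariants.

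\begin{thebibliography}{9}

\bibitem{BZ}
S.\ Bekkara, A.\ Zeghib, {\it On rigidity of generalized conformal structures},
arXiv:1411.5709 (2014).

\bibitem{Da}
G.\ Dautcourt, {\it Null hypersurfaces in general relativity: Intrinsic symmetries and
differential invariants}, arXiv:2602.18499 (2026).

\bibitem{Du}
S.\ Dubrovskiy, {\it Moduli space of general connections}, arXiv:1010.5285 (2010).

\bibitem{F}
J.\ Figueroa-O'Farrill, {\it On the intrinsic torsion of spacetime structures},
arXiv:2009.01948 (2020).

\bibitem{HO}
E.\ Hubert, P.\,J.\ Olver, {\it Differential invariants of conformal and projective
surfaces}, SIGMA {\bf 3}, 097 (2007).

\bibitem{K}
B.\ Kruglikov, {\it Poincar\'e function for moduli of differential-geometric structures},
Moscow Math.\ J.\ {\bf 19}, 761--788 (2019).

\bibitem{KSS}
B.\ Kruglikov, E.\ Schneider, W.\ Steneker, {\it Differential invariants of Carrollian
spacetimes}, arXiv:2606.30274 (2026).

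\bibitem{NR}
P.\ Nurowski, D.\,C.\ Robinson, {\it Intrinsic geometry of a null hypersurface},
Class.\ Quantum Grav.\ {\bf 17}, 4065--4084 (2000).

\bibitem{R}
M.\ Rosenlicht, {\it Some basic theorems on algebraic groups},
Amer.\ J.\ Math.\ {\bf 78}, 401--443 (1956).

\end{thebibliography}
\end{document}
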